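# A short proof of Valent's classification of integrable systems with a cubic first integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valent classified, locally and globally, a family of natural Hamiltonian systems on surfaces with an integral cubic in the momenta. We give shorter proofs of both parts. The local normal form is read off from one identity, with no case distinction. The global classification follows from one lemma about the ends of a surface of revolution, and consists of three families. We also determine which of the resulting metrics are smooth.

## 1. Statements and earlier work

Write $L=P_\phi$ and $K=\frac12(P_\theta^2+aL^2)$, and consider

$$
H=K+f\cos\phi+h,\qquad
Q=pL^3+2qKL+\chi\sin\phi\,P_\theta+(\beta+\gamma\cos\phi)L. \tag{1}
$$

Here $a,f,h,\chi,\beta,\gamma$ are smooth functions of $\theta$, $f\not\equiv0$, and the real constants $p,q$ are not both zero. The main result of [V] describes all commuting pairs (1) and the surfaces on which their metrics live. We state it as two theorems.

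**Theorem 1 (local form).** *Suppose $\{H,Q\}=0$. Then $\chi\neq0$ on a dense subset of $\{f\ne0\}$. On each interval where $\chi f\neq0$ there is a coordinate $z$, with conjugate momentum $P$, such that, after shifting $\phi$ by $\pi$ if $f<0$,*

$$
\begin{aligned}
H&=\frac1{2w}\Big(FP^2+\frac{G}{4F}L^2+\sqrt F\cos\phi+v\Big),\\
Q&=pL^3+(2qH-v')L-\sqrt F\sin\phi\,P-(\sqrt F)'\cos\phi\,L .
\end{aligned} \tag{2}
$$

*Here $'=d/dz$, the function $v$ is affine in $z$, and*

$$
F=pz^3+c_2z^2+c_1z+c_0>0,\qquad w=qz+w_0>0,\qquad G=F'^2-2FF''.
$$

*Conversely, every pair (2) has the form (1), commutes, and is functionally independent.*

The metric of (2) is

$$
g=w\Big(\frac{dz^2}{F}+\frac{4F}{G}\,d\phi^2\Big). \tag{3}
$$

As in [V], we consider it on the cylinder $Z=I\times\mathbb R/2\pi\mathbb Z$, where $I$ is a connected component of $\{F>0,\ G>0,\ w>0\}$.

Call $g$ *extendible* if $Z$ embeds as an open subset of a surface carrying a complete continuous Riemannian metric that restricts to $g$. Call it *smoothly extendible* if that metric can be taken smooth. A *normalisation* is an affine change of $z$, combined with multiplication of $F$ and of $w$ by positive constants. It changes $g$ only by a constant factor.

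**Theorem 2 (global form).** *The metric (3) is extendible if and only if, after a normalisation, it appears in the following table.*

| | $F$ | $I$ | $w$ | surface |
|---|---|---|---|---|
| A | $4z(1-z)(1-k^2z)$, $0\le k\le1$ | $(0,1)$ | positive on $[0,1]$ | $\mathbb S^2$ if $k<1$; $\mathbb H^2$ if $k=1$ |
| B | $4z(1+\nu z)$, $\nu\in\{0,1\}$ | $(0,\infty)$ | positive on $[0,\infty)$ | $\mathbb R^2$ if $\nu=0$; $\mathbb H^2$ if $\nu=1$ |
| C | $(z+\lambda(1-z))^2-z^3$, $\lambda\ge0$ | $(0,1)$ | $z$ | $\mathbb S^2$ |

*In A and B the surface is the metric completion of $Z$, named by its conformal type, and $g,H,Q$ extend analytically.*

*In C the completion is a closed disc and the sphere is its double. The metric descends to $\mathbb{RP}^2$. It is smoothly extendible if and only if $\lambda\in\{0,1\}$.*

Section 4 recovers Theorems 1–8 of [V] from these statements. Theorem numbers and comments on [V] refer to the arXiv version of February 2010.

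### Earlier work

The family contains the systems of Goryachev–Chaplygin, of Goryachev, and of Dullin–Matveev [DM]. Selivanova [S] proved the existence of examples on $\mathbb S^2$ by studying a nonlinear third-order differential equation.

The explicit local systems were first found by Yehia [Y1, Y2], as Valent acknowledges in [V2]. According to the account in [Y3], Yehia changes the time variable, arrives at the same nonlinear equation, and solves it. His final formula covers $q=0$ and $q\ne0$ together, and also allows gyroscopic terms.

Valent's derivation has two branches. For $q=0$ he solves a nonlinear second-order equation by successive changes of variable. For $q>0$ he uses a different coordinate and solves an inhomogeneous Euler equation. Vershilov and Tsiganov [VT] start from his formulas and separate variables. They also show that the two branches are related by a change of time, a coupling-constant metamorphosis in the sense of [HGDR].

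The global classification is due to Valent. It consists of six theorems, organised by the signs of $p$, $q$ and the discriminant of $F$. The proofs enumerate the orderings of the zeros, and part of the enumeration is left to the reader. I know of no other proof.

### What is new

The systems themselves are known. The contributions are the following.

1. **The local proof.** We choose the coordinate $dz=-2\chi f\,d\theta$ before computing any bracket. One identity then gives necessity and sufficiency for all $(p,q)$. The only differential equations to solve are $w'=q$, $v''=0$ and $F'''=6p$. The rescaling of time used in the computation is the classical device of Maupertuis and Jacobi, also used in [Y1, VT].
2. **The global proof.** One lemma and three short cases replace the enumeration. Non-existence is proved even among continuous metrics.
3. **A refinement.** Four separately listed cases of [V] form the single family C. Only two members of this family are smooth across the equator. The others have unbounded curvature there, so the spheres of [V, Theorems 6(ii), 7(a)(ii), 8] must in general be understood as carrying continuous metrics.

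No result of the papers above is used in the proofs.

## 2. Proof of Theorem 1

**Substitution.** Work on an interval where $\chi f\neq0$, and arrange that $f>0$. Put

$$
dz=-2\chi f\,d\theta,\quad w=\chi^2,\quad r=2wf,\quad m=wa,\quad v=2wh,\quad b=2qh-\beta,\quad c=2qf-\gamma .
$$

Then $\chi P_\theta=-rP$. Using $K=H-f\cos\phi-h$ in $Q$, we can write (1) as

$$
\begin{aligned}
2wH&=r^2P^2+mL^2+r\cos\phi+v,\\
Q&=pL^3+2qHL-r\sin\phi\,P-(b+c\cos\phi)L.
\end{aligned} \tag{4}
$$

Conversely, any pair (4) with $r,w>0$ takes the form (1) under $d\theta=-\sqrt w\,dz/r$. So far we have only renamed the unknowns.

**The identity.** Let $D=2w\,\frac{d}{dt}$ along the flow of $H$. Hamilton's equations are

$$
Dz=2r^2P,\qquad D\phi=2mL,\qquad DL=r\sin\phi,
$$

$$
DP=2w'H-2rr'P^2-m'L^2-r'\cos\phi-v'.
$$

Since $DH=0$, the chain rule gives

$$
\begin{aligned}
DQ={}&(3pL^2+2qH-b-c\cos\phi)\,DL-r\sin\phi\,DP\\
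&-\big(r'P\sin\phi+(b'+c'\cos\phi)L\big)Dz-(rP\cos\phi-cL\sin\phi)\,D\phi .
\end{aligned}
$$

On substituting, the two explicit terms in $P^2$ cancel, and we obtain

$$
\begin{aligned}
\frac{DQ}{r}={}&\Big[2(q-w')H+(v'-b)+(r'-c)\cos\phi+\Big(3p+m'+\frac{2cm}{r}\Big)L^2\Big]\sin\phi\\
&-2\big[rb'+(m+rc')\cos\phi\big]PL .
\end{aligned} \tag{5}
$$

For fixed $z$, the six functions

$$
H\sin\phi,\quad \sin\phi,\quad \cos\phi\sin\phi,\quad L^2\sin\phi,\quad PL,\quad PL\cos\phi
$$

are linearly independent: the last five plainly are, and only the first contains $P^2$. Hence $\{H,Q\}=0$ if and only if

$$
w'=q,\qquad b=v',\qquad b'=0,\qquad c=r',\qquad m=-rr'',
$$

and

$$
3p=-m'-\frac{2cm}{r}=rr'''+3r'r''=\tfrac12(r^2)'''.
$$

Set $F=r^2$. Then $F'''=6p$ and $m=-rr''=G/(4F)$, so these conditions say exactly that (4) is (2).

**Non-degeneracy.** The Jacobian $\partial(H,Q)/\partial(P,L)$ is a polynomial in the momenta with cubic part $(F/w)P\,(3pL^2+2qK)$. This is nonzero, so $H$ and $Q$ are independent.

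Finally, suppose that $\{H,Q\}=0$ and that $\chi$ vanishes on an interval where $f\neq0$. Over that interval $Q=0$ on the hypersurface $L=0$. The flow crosses this hypersurface transversally wherever $dL/dt=f\sin\phi\ne0$. So $Q$ vanishes on an open set, which forces $p=q=0$. This contradiction proves the density statement. ∎

## 3. Proof of Theorem 2

The definition $G=F'^2-2FF''$ gives

$$
G'=-12pF,\qquad G(0)=c_1^2-4c_0c_2,\qquad G=F'^2\ \text{ at every zero of }F. \tag{6}
$$

Write $g=ds^2+R^2d\phi^2$, where $|ds|=\sqrt{w/F}\,|dz|$ and $R=2\sqrt{wF/G}$. We use two classical facts.

- The Gauss curvature is $\kappa=-R_{ss}/R$.
- In a smooth surface, a disc of small radius $\delta$ has area $\pi\delta^2\big(1-\kappa\delta^2/12+o(\delta^2)\big)$, where $\kappa$ is the curvature at its centre (Bertrand–Diguet–Puiseux).

### 3.1 The ends

**Lemma.** *If $g$ is extendible, then at each finite endpoint $e$ of $I$ either*

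$$
\text{(i)}\ \ F(e)=0\neq w(e),\qquad\text{or}\qquad\text{(ii)}\ \ w(e)=G(e)=0 .
$$

*Proof.* At least one of $F,G,w$ vanishes at $e$. Suppose that (i) and (ii) both fail. Then the functions vanishing at $e$ are $w$ alone, or $w$ and $F$, or $G$ alone. Their zeros at $e$ are simple, by (6) and because $w$ is affine.

In each case the end is at finite distance. Measuring $s$ from it, we find:

| vanishing at $e$ | behaviour as $s\to0$ |
|---|---|
| $w$ | $R\sim\mathrm{const}\cdot s^{1/3}$ |
| $w$ and $F$ | $R\sim2s$, using $G(e)=F'(e)^2$ |
| $G$ | $R\sim\mathrm{const}\cdot s^{-1/2}$ |

By completeness, the points $x_\varepsilon=(s=\varepsilon,\ \phi=0)$ converge to a point $x$ of the ambient surface. The ambient metric is continuous at $x$. So balls whose centres tend to $x$ and whose radii $\rho$ tend to $0$ have area $(1+o(1))\pi\rho^2$. We show that in each case there is too much area.

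In the first two cases $R\to0$, so all meridians end at $x$. The ball $B(x,\varepsilon)$ therefore contains $\{s<\varepsilon\}$, whose area is

$$
2\pi\int_0^\varepsilon R\,ds\ge(2+o(1))\pi\varepsilon^2 .
$$

In the third case put $s=\varepsilon\sigma$ and $\phi=\varepsilon\psi/R(\varepsilon)$. As $\varepsilon\to0$, the period of $\psi$ tends to infinity, and

$$
\varepsilon^{-2}g\longrightarrow d\sigma^2+d\psi^2/\sigma
$$

uniformly near $(\sigma,\psi)=(1,0)$. The limit metric has curvature $-3/4$ at that point. So some small disc about it, of radius $\delta$, has area $\Lambda\pi\delta^2$ with $\Lambda>1$. Hence $B(x_\varepsilon,\delta\varepsilon)$ has area at least $(\Lambda+o(1))\pi(\delta\varepsilon)^2$. ∎

### 3.2 The list is exhaustive

Let $g$ be extendible. There are three cases.

**$I$ is bounded and both ends are of type (i).** Normalise $I=(0,1)$. Then $F=z(1-z)\ell$, with $\ell$ affine and positive on $I$. Replacing $z$ by $1-z$ if necessary, we have $\ell(0)\ge\ell(1)\ge0$. Scaling to $\ell(0)=4$ gives A.

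**$I$ is unbounded.** Then $p=0$, since otherwise $G\sim-3p^2z^4$ is negative at infinity. So $G$ is the positive constant $c_1^2-4c_0c_2$, and $F$ has degree 1 or 2 with simple real zeros. Thus $I$ is a half-line whose endpoint is of type (i). Normalise $I=(0,\infty)$. Then $F=c_1z+c_2z^2$ with $c_1>0$ and $c_2\ge0$, and scaling gives B.

**$I$ is bounded and has an end of type (ii).** Normalise $I=(0,1)$ and $w=z$. Then $G(0)=0$. The other end must be of type (i), so $F(1)=0$. Since $G=-12p\int_0^zF$ is positive on $I$, we may scale to $p=-1$.

The polynomial $F+z^3$ has degree at most 2, discriminant $G(0)=0$, and value 1 at $z=1$. It is therefore $\ell^2$, with $\ell$ affine and $\ell(1)=1$. Since $\ell^2>z^3$ on $I$, the function $\ell$ has no zero there, so $\lambda=\ell(0)\ge0$. This is C.

### 3.3 Every entry occurs

In A and B, $F$ is visibly positive on $I$. In C we have $F\ge z^2-z^3>0$. By (6), $G$ is also positive on $I$, since it equals

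$$
F'(1)^2+48k^2\int_z^1F\ \ \text{in A},\qquad 16\ \ \text{in B},\qquad 12\int_0^zF\ \ \text{in C}.
$$

**Poles.** Let an endpoint $e$ be a simple zero of $F$ with $w(e)>0$. Put

$$
\tau=|z-e|,\qquad F=\tau\,\Phi(\tau),\qquad x+iy=\sqrt\tau\,(\cos\phi+i\sin\phi).
$$

By (6), $\Phi^2/G=1+\tau J(\tau)$ with $J$ analytic near 0. Hence

$$
g=\frac{4w}{\Phi}\big(dx^2+dy^2+J\,(x\,dy-y\,dx)^2\big),
$$

which is an analytic metric near $x=y=0$.

The functions $\sqrt F\cos\phi=\sqrt\Phi\,x$ and $L=xP_y-yP_x$ are analytic too. The last two terms of $Q$ in (2) are the momentum of the Hamiltonian vector field of $\sqrt F\cos\phi$ with respect to the area form $dz\wedge d\phi=\pm2\,dx\wedge dy$. So $H$ and $Q$ extend analytically over the pole.

**Families A and B.** In A with $k<1$ both ends are poles, and we obtain a sphere.

In the remaining cases $z=0$ is a pole, and $\int\sqrt{w/F}\,dz$ diverges at the other end. We obtain a complete metric on the plane. To find its conformal type, write $g=R^2(d\eta^2+d\phi^2)$ with $d\eta=\sqrt G\,dz/(2F)$. At the far end, $\eta$ is unbounded for $\nu=0$, which gives $\mathbb R^2$. It is bounded for $\nu=1$, and also for $k=1$, where $G=16(1-z)^3(1+3z)$. These two cases give $\mathbb H^2$.

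**Family C.** Here $F'(1)=-1-2\lambda\ne0$, so $z=1$ is a pole. At the other end we use Valent's substitutions, with $0<\vartheta<\pi/2$.

For $\lambda=0$ put $z=\cos^2\vartheta$. Then

$$
g=4\Big(d\vartheta^2+\frac{\sin^2\vartheta}{1+3\sin^2\vartheta}\,d\phi^2\Big). \tag{7}
$$

For $\lambda>0$ put $z=(\cos^2\vartheta)^{1/3}$. Then

$$
g=\frac49\Big(\frac{d\vartheta^2}{\hat f}+\frac{3\hat f}{\hat h}\sin^2\vartheta\,d\phi^2\Big),\qquad
\hat f=\frac{F}{1-z^3},\qquad \hat h=\frac{G}{3z}. \tag{8}
$$

The functions $\hat f$ and $\hat h$ are continuous and positive for $0\le z\le1$.

Letting $\vartheta$ run over $[0,\pi]$ in (7) or (8) doubles the closed hemisphere and gives a continuous metric on $\mathbb S^2$. This metric is invariant under the antipodal map, so it descends to $\mathbb{RP}^2$. It is analytic for $\lambda=0$. It is also analytic for $\lambda=1$, where $\hat f=1$ and $\hat h=4-\cos^2\vartheta$.

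Now let $\lambda\notin\{0,1\}$. Near $z=0$ the function $R$ is analytic in $z$, with

$$
3R^2=1+\frac{1-\lambda}{\lambda}\,z+O(z^2).
$$

Since $d/ds=\sqrt{F/z}\;d/dz$ and $F(0)=\lambda^2$,

$$
\kappa=-\frac Fz\,\frac{R''}{R}-\frac12\Big(\frac Fz\Big)'\frac{R'}{R}\sim\frac{\lambda(1-\lambda)}{4z^2}\qquad(z\to0).
$$

So the curvature is unbounded along a meridian of finite length. This is impossible in a complete smooth surface. ∎

## 4. Valent's statements

This section only translates notation.

### The local theorems

For a coordinate $\zeta$ and a polynomial $\tilde F(\zeta)$, put $\tilde G=\tilde F_\zeta^2-2\tilde F\tilde F_{\zeta\zeta}$ and

$$
T=\tilde FP_\zeta^2+\frac{\tilde G}{4\tilde F}L^2,\qquad
Y=\sqrt{\tilde F}\sin\phi\,P_\zeta+\big(\sqrt{\tilde F}\big)_\zeta\cos\phi\,L .
$$

If $q>0$, take $\zeta=w$ and $\tilde F=q^2F=(p/q)\zeta^3+\cdots$. After subtracting the constant $v'/(2q)$ from $H$, the pair (2) becomes

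$$
H=\frac{T}{2\zeta}+\frac{\sqrt{\tilde F}\cos\phi+\beta_0}{2q\zeta},\qquad Q=pL^3+2qHL-Y,
$$

where $\beta_0=qv-v'w$ is constant. This is [V, Theorem 3].

If $q=0$, scale $Q$ at the outset so that $p=1$. Take $\zeta=(z+c_2/3)/w$ and $\tilde F=F/w^3$, a monic cubic with no quadratic term. Up to an additive constant in $H$,

$$
H=\frac T2+\chi_0\sqrt{\tilde F}\cos\phi-\beta_0\zeta,\qquad Q=L^3-2\chi_0Y+2\beta_0L,
$$

where $\chi_0=\sqrt w/2$ and $\beta_0=-v'/2$. This is [V, Theorem 1].

### The global theorems

Normalisations preserve the sign of $pq$, the multiplicities of the zeros of $F$, and their order relative to $I$ and to the zero of $w$. In A and B these data can be read from the table in Theorem 2. In C we have

$$
F=(1-z)\big(z^2+\lambda(2-\lambda)z+\lambda^2\big),
$$

and the quadratic factor has discriminant $\lambda^3(\lambda-4)$. This gives the following correspondence.

| Here | Theorem in [V] |
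|---|---|
| A, $w$ constant: $0<k<1$; $k=1$ | 2(i); 2(ii) |
| A, $w$ increasing: $0<k<1$; $k=1$ | 5(i); 5(ii) |
| A, $w$ decreasing: $0<k<1$; $k=1$ | 6(i); 7(b) |
| $w$ non-constant: B with $\nu=1$; A with $k=0$; B with $\nu=0$ | 4(i); 4(ii); 4(iii) |
| C: $\lambda=0$; $0<\lambda<4$; $\lambda=4$; $\lambda>4$ | 7(a)(i); 8; 7(a)(ii); 6(ii) |

Theorem 4(iii) is to be read with the sign conditions derived in its proof in [V].

Non-real zeros of $F$ occur only in C, where $pq<0$. This proves the non-existence statements 2(iii) and 5(iii).

In C, let $\zeta_0=1$ be the pole and $\zeta_1,\zeta_2$ the other zeros. They have product $\lambda^2$ and sum $\lambda^2-2\lambda$. For $\lambda>0$ this gives Valent's relation

$$
\zeta_0=\frac{\zeta_1\zeta_2}{\zeta_1+\zeta_2+2\sqrt{\zeta_1\zeta_2}} .
$$

The second value of $\zeta_0$ listed in his Theorem 8 is negative, so it does not occur.

### The explicit Hamiltonians

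Replace $(F,w,v)$ in (2) by $\alpha^{-2}(F,w,v)$ and multiply $Q$ by $\alpha^2$, shifting $\phi$ by $\pi$ if $\alpha<0$. This leaves $g$ unchanged and inserts a coupling constant $\alpha$. With $r=\sqrt F$ and $du=dz/r$, the result is

$$
\begin{aligned}
H&=\frac1{2w}\Big(P_u^2+\frac G{4F}L^2+\alpha r\cos\phi+v\Big),\\
Q&=pL^3+(2qH-v')L-\alpha\Big(\sin\phi\,P_u+\frac{r_u}{r}\cos\phi\,L\Big).
\end{aligned}
$$

Normalisations only rescale $H,Q,\alpha$ and $v$. Up to such constants, the systems displayed in [V] come from the following substitutions.

- **Family A.** Take $z=\operatorname{sn}^2u$ with modulus $k$, so that $r=2\operatorname{sn}u\operatorname{cn}u\operatorname{dn}u$. Then
$$G/16=(1-k^2z^2)^2-4k^2z^2(1-z)(1-k^2z)$$
is Valent's function $D(u)$. For $k=0$ the substitution is $z=\sin^2u$, and for $k=1$ it is $z=\tanh^2u$.
- **Family B.** Take $z=u^2$ for $\nu=0$ and $z=\sinh^2u$ for $\nu=1$.
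- **Family C.** Use the coordinate $\vartheta$ of (7) and (8).

In [V, Theorem 4(i), (ii)] the radial coordinate is our $2u$.

The Dullin–Matveev system is A with $0<k<1$ and $w=1-k^2z$. The two smooth members of C are the Goryachev–Chaplygin system ($\lambda=0$) and the Goryachev system ($\lambda=1$).
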